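\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title[Recursion at rational central charge]{Zamolodchikov's recursion at
rational central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zamolodchikov's recursion computes the four-point Virasoro conformal block
from its poles in the internal dimension. When the central charge is
$c=13-6\theta-6/\theta$ with $\theta$ rational the poles collide and the terms
of the recursion diverge. Finding a recursion at these values has been an open
problem. This paper gives one for every nonzero rational $\theta$ and all
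external dimensions. It expresses each principal part of the block through
lower coefficients of the block at the same central charge, with no limit or
derivative in $c$. The coefficients are explicit products of a binomial
coefficient, shifted factorials and terminating hypergeometric series. The
one-point block on the torus is a special case. The proof groups blocks with
shifted momenta into pairs whose poles cancel, and then specializes the
parameter.
\end{abstract}
\maketitle

\section{Introduction}

We will derive a recursion for Virasoro conformal blocks at the central
charges $c=13-6\theta-6/\theta$ with $\theta\in\mathbb{Q}\setminus\{0\}$.
These values are customarily called rational. They include $c=1$, $c=25$ and
the central charges of all minimal models. Write
$\mathbb{N}_{0}=\{0,1,2,\ldots\}$ and $(a)_{s}=a(a+1)\cdots(a+s-1)$, and let
$\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. For
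$k<0$ we use the conventions
\[
\prod_{l=0}^{k-1}f_{l}=\prod_{l=k}^{-1}f_{l}^{-1},\qquad
\sum_{l=0}^{k-1}f_{l}=-\sum_{l=k}^{-1}f_{l}.
\]

Let $t$ be a parameter and set
\[
c=13-6t-\frac{6}{t},\qquad\Delta(x)=\frac{x^{2}-(1-t)^{2}}{4t}.
\]
A four-point block has an internal dimension $\Delta(x)$ and external
dimensions $\Delta(x_{1}),\ldots,\Delta(x_{4})$. The latter enter through
$\mu_{1},\mu_{2}=\frac12(x_{2}\pm x_{1})$ and
$\mu_{3},\mu_{4}=\frac12(x_{3}\pm x_{4})$. (In the notation of
\cite[\S3.1]{R1}, $t=\beta^{-2}$ and $x=2P/\beta$.)

\begin{definition}
For $m,n\geq1$ let
\[
\rho_{m,n}=-\prod_{\nu=1}^{4}\
\prod_{\substack{r=1-m,3-m,\ldots,m-1\\ s=1-n,3-n,\ldots,n-1}}
\Bigl(\mu_{\nu}+\frac{r-st}{2}\Bigr)
\prod_{\substack{-m<r\leq m,\ -n<s\leq n\\ (r,s)\neq(0,0)}}\frac{1}{r-st}.
\]
Let $H_{N}=0$ for $N<0$, let $H_{0}=1$, and for $N\geq1$ let
\begin{equation}
H_{N}(x;t)=\sum_{\substack{m,n\geq1\\ mn\leq N}}
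\frac{2(m-nt)\,\rho_{m,n}}{x^{2}-(m-nt)^{2}}\,H_{N-mn}(m+nt;t). \label{zam}
\end{equation}
\end{definition}

Each $H_{N}$ is a polynomial in $\mu_{1},\ldots,\mu_{4}$ with coefficients in
$\mathbb{Q}(x,t)$, and it is even in $x$. Its poles lie on the lines
$x=\pm(m-nt)$ with $m,n\geq1$, and possibly on lines $t=\theta\in\mathbb{Q}$.
For $t\notin\mathbb{Q}$ the poles in $x$ are at most simple, and
\begin{equation}
\Res_{x=m-nt}H_{N}(x;t)=\rho_{m,n}H_{N-mn}(m+nt;t). \label{res}
\end{equation}
Al.~Zamolodchikov \cite{Z1,Z2} found that the four-point block on the sphere
is an explicit prefactor times $\sum_{N}H_{N}Q^{N}$, where $Q$ is $16$ times
the elliptic nome. The one-point block on the torus obeys the same recursion,
with the four values $\mu_{\nu}=\frac14(x_{1}\pm1\pm t)$ and
$Q=16e^{2\pi i\tau}$; see \cite{Pg,FL,HJS}. We take (\ref{zam}) as the
definition of $H_{N}$, and our proofs use nothing else about conformal blocks.

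At a rational value $t=\theta$ both $\rho_{m,n}$ and $H_{N-mn}(m+nt;t)$ can be
infinite. The block itself stays finite for generic $x$, by the Kac
determinant formula, but it acquires poles of higher order in $x$. The
construction of a recursion at these values is stated as an open problem in
Ribault's review \cite[\S4.3.3]{R2}. Javerzat, Santachiara and Foda \cite{JSF}
identified the divergent terms for minimal models and checked their
cancellation in examples. Ribault \cite[\S3.2]{R1} computed the leading
coefficient of a double pole. Nemkov and Ribault \cite{NR} obtained recursions
for certain degenerate blocks at $c=1$, and Stocco \cite{St} studied finite
expressions for the torus block at low orders. Current numerical work handles
the singular values by taking limits or by running the recursion on Laurent
expansions \cite{KPV,Po}.

Our starting point is the known fact that $\rho_{m,n}$ is a residue of a
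quotient of Liouville structure constants \cite{RS,R1}. Sums of blocks with
shifted momenta, weighted by such quotients, also occur in the formula of
Gamayun, Iorgov and Lisovyy \cite{GIL}. We insert further weights which remove
all terms of the wrong level from such a sum without disturbing the
cancellation of its poles. These weights are modelled on the localized
Schubert classes of Kostant and Kumar \cite{KK} and on the congruences of
Goresky, Kottwitz and MacPherson \cite{GKM}; the properties we need are
checked directly. Section 2 defines the coefficients of the recursion and
shows that they are polynomials in the $\mu_{\nu}$. Section 3 establishes the
cancellation with $t$ as a variable, and Section 4 specializes $t$ to
$\theta$. Section 5 contains an example and some remarks.

Here is the main result. Fix $\theta=q/p\neq0$ in lowest terms, with $p\geq1$.

\begin{definition}
For $\xi\in p^{-1}\mathbb{N}_{0}$ let $n_{0}$ be the integer with
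$0\leq n_{0}<p$ and $\xi+n_{0}\theta\in\mathbb{Z}$. For $i\in\mathbb{Z}$ let
$n_{i}=n_{0}+ip$ and $m_{i}=\xi+n_{i}\theta$, and let
$\ell=\lfloor m_{0}/q\rfloor$. Let $\Omega=p\mathbb{Z}\cup(n_{0}+p\mathbb{Z})$,
and let $\K(\xi)$ consist of those $k\in\Omega$ for which
$j=\lfloor k/p\rfloor$ satisfies
\[
j\geq0\ \text{ or }\ j\leq-\ell-1\quad(\theta>0),\qquad\qquad
0\leq j\leq-\ell-1\quad(\theta<0).
\]
The level of $k\in\Omega$ is $\lambda_{k}=k(\xi+k\theta)$.
\end{definition}

We show that $H_{N}(x)=H_{N}(x;\theta)$ is well defined, and that for
$N\geq1$ and all $\mu_{1},\ldots,\mu_{4}\in\mathbb{C}$
\begin{equation}
H_{N}(x)=-\sum_{\xi\in p^{-1}\mathbb{N}_{0}}\
\sum_{\substack{k\in\K(\xi)\\ 0<\lambda_{k}\leq N}}\Res_{\e=0}
\frac{(2-\delta_{\xi,0})(\xi+\e)}{x^{2}-(\xi+\e)^{2}}\,
W_{\xi,k}(\e)\,H_{N-\lambda_{k}}(\xi+2k\theta+\e). \label{main}
\end{equation}
The sum is finite. The coefficients $W_{\xi,k}$ are the explicit products in
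Definition \ref{defW}. They are rational in $\e$ and polynomial in the
$\mu_{\nu}$, so every term of (\ref{main}) is finite, also when the external
dimensions are degenerate.

\section{The coefficients}

In this section and the next, $\xi$ is fixed and $\K=\K(\xi)$ is assumed to be
nonempty. Let $k_{\ast}=n_{-\ell-1}$. When $\theta<0$ we also write
$L=-\ell-1\geq0$. Since $m_{i}=m_{0}+iq$ we have
\begin{equation}
m_{i}\geq0\iff i\geq-\ell\quad(\theta>0),\qquad\qquad
m_{i}>0\iff i\leq L\quad(\theta<0). \label{sign}
\end{equation}

\begin{lemma}
\label{level}If $k\in\K$ and $k\neq0$ then $\lambda_{k}$ is a positive
integer. For each $N$ only finitely many pairs $(\xi,k)$ occur in
(\ref{main}).
\end{lemma}

\begin{proof}
The levels $\lambda_{n_{i}}=m_{i}n_{i}$ and $\lambda_{jp}=j(p\xi+jpq)$ are
integers. Let $\theta>0$. Positivity is clear for $k>0$. Otherwise
$k\leq k_{\ast}<0$ and $\xi+k\theta\leq m_{-\ell-1}<0$. If $\theta<0$ then
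$0<k\leq k_{\ast}$ and $\xi+k\theta\geq m_{L}>0$. Finally
$|\xi+k\theta|\geq1/p$, so $|k|\leq p\lambda_{k}$, and $\xi$ is determined by
$k$ and $\lambda_{k}$.
\end{proof}

For $u\in\mathbb{Q}$ let $\bar{u}$ be the element of $(0,1]$ congruent to $u$
modulo $1$, and put
\[
g(u,w)=\frac{\Gamma(u+w)}{\Gamma(\bar{u}+w)}
=\prod_{\substack{v\in u+\mathbb{Z}\\ 0<v<u}}(v+w)
\prod_{\substack{v\in u+\mathbb{Z}\\ u\leq v\leq0}}(v+w)^{-1}.
\]
Let $z_{l}=\frac{\xi}{2}+(l+\frac12)\theta$. For $k\in\mathbb{Z}$ define the
rational functions
\[
V_{k}(\e)=\prod_{l=0}^{2k-1}
\frac{g(-\xi-l\theta,-\e)}{g(\xi+(l+1)\theta,\e)},\qquad
U_{k}(\mu,\e)=\prod_{l=0}^{k-1}
\frac{g(\frac12+z_{l},\mu+\frac{\e}{2})}{g(\frac12-z_{l},\mu-\frac{\e}{2})}.
\]
For $v\in\mathbb{Q}$ let $A_{v}=\mu+v+\frac{\e}{2}$ if $v>0$ and
$A_{v}=\mu+v-\frac{\e}{2}$ if $v\leq0$. Let $B_{v}$ be obtained from $A_{v}$
by changing the sign of $\e$. The product formula for $g$ gives
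\begin{gather*}
U_{k}(\mu,\e)=\prod_{v}A_{v}^{a_{v}(k)}B_{v}^{-b_{v}(k)},\\
a_{v}(k)=\sum_{l=0}^{k-1}\chi(l\in S_{v}^{+}),\qquad
b_{v}(k)=\sum_{l=0}^{k-1}\chi(l\in S_{v}^{-}),
\end{gather*}
where
$S_{v}^{\pm}=\{l\in\mathbb{Z}:\pm z_{l}-\frac12-|v|\in\mathbb{N}_{0}\}$.
Thus $U_{k}$ may have a denominator, which can vanish at $\e=0$ for rational
$\mu$. The hypergeometric factors in the next definition remove it.

\begin{definition}
\label{defW}Let $d_{v}=-a_{v}(k_{\ast})$ if $\theta>0$ and
$d_{v}=-b_{v}(k_{\ast})$ if $\theta<0$. For $k\in\K$ and
$j=\lfloor k/p\rfloor$ let
\begin{align*}
\gamma_{j}&=\frac{(j+1)_{\ell}}{\ell!}\quad(\theta>0),\qquad\qquad
\gamma_{j}=(-1)^{j}\binom{L}{j}\quad(\theta<0),\\
M_{k}(\mu,\e)&=U_{k}(\mu,\e)\prod_{v:\,d_{v}\neq0}
{}_{2}F_{1}\Bigl(-j,d_{v};\ell+1;1-\frac{B_{v}}{A_{v}}\Bigr),\\
W_{\xi,k}(\e)&=\gamma_{j}\,V_{k}(\e)\prod_{\nu=1}^{4}M_{k}(\mu_{\nu},\e).
\end{align*}
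In the case $\ell=-1$ take $M_{k}(\mu,\e)=U_{k}(\mu,0)$ instead.
\end{definition}

Only finitely many $d_{v}$ are nonzero, and $W_{\xi,0}=1$. For $\theta>0$ the
hypergeometric series is read as a power series in $\e$. For $\theta<0$ it
ends with the term of index $-d_{v}$. We will see that $-d_{v}\leq L$ when
$L\geq1$, so none of its denominators vanish.

\begin{lemma}
\label{pairU}$U_{k_{\ast}}(\mu,0)$ is a polynomial in $\mu$. Hence
$a_{v}(k_{\ast})\geq b_{v}(k_{\ast})$ for all $v$.
\end{lemma}

\begin{proof}
Assume $k_{\ast}\neq0$. By (\ref{sign}) the integer $m=m_{-\ell-1}$ has the
same sign as $k_{\ast}$. The involution $l\mapsto l'=k_{\ast}-1-l$ preserves
the range of the product, and $z_{l}+z_{l'}=m$. Therefore
\[
U_{k_{\ast}}(\mu,0)=\prod_{l=0}^{k_{\ast}-1}
\frac{\Gamma(\mu+\frac12+z_{l})}{\Gamma(\mu+\frac12+z_{l}-m)},
\]
which is a polynomial for either sign.
\end{proof}

\begin{proposition}
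\label{poly}For each $k\in\K$ the function $M_{k}(\mu,\e)$ is a polynomial in
$\mu$ and $\e$.
\end{proposition}

\begin{proof}
If $\ell=-1$ then $\K=\{0,k_{\ast}\}$ and Lemma \ref{pairU} applies. Otherwise
fix $v$ and drop it from the notation. Let $F$ be the hypergeometric factor,
with $F=1$ if $d=0$. We show that $A^{a(k)}B^{-b(k)}F$ is a polynomial in $A$
and $B$. Put $h=-\ell-1-j$, so that $k\leq n_{j}=k_{\ast}-hp$. Pfaff's
transformation reads
\begin{equation}
F=\Bigl(\frac{A}{B}\Bigr)^{d}\,
{}_{2}F_{1}\Bigl(-h,d;\ell+1;1-\frac{A}{B}\Bigr). \label{pfaff}
\end{equation}
Each of $S^{\pm}$ is empty or a half-infinite progression with difference $p$.

Suppose $\theta>0$. Then $S^{+}$ extends to the right and $S^{-}$ to the left.
Also $z_{l}>0$ for $l\geq0$ and $z_{l}<0$ for $l<k_{\ast}$. So $b(k)=0$ and
$a(k)\geq0$ for $k\geq0$, while $a(k)=-d$ and $b(k)\leq0$ for
$k\leq k_{\ast}$. This settles the case $d=0$. Let $d>0$. Then $S^{+}$
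contains a negative integer, so $a(k)\geq j$ when $j\geq0$, and in that case
$A^{j}F$ is a polynomial. When $j\leq-\ell-1$ we have $h\geq0$. By Lemma
\ref{pairU} the set $S^{-}$ has at least $d$ elements in $[k_{\ast},0)$, and
it then has at least $h$ more in $[k,k_{\ast})$. Thus $-b(k)\geq d+h$, and the
claim follows from (\ref{pfaff}).

Suppose $\theta<0$ and $L\geq1$. Now $S^{+}$ extends to the left, $S^{-}$
extends to the right, and all of $S^{+}$ precedes all of $S^{-}$. Let
$\delta=-d=b(k_{\ast})$. If $\delta=0$ then $b(k)=0$ and $a(k)\geq0$ on $\K$,
so assume $\delta>0$. The interval $[0,k_{\ast})$ contains $\delta$ elements
of $S^{-}$ and, by Lemma \ref{pairU}, at least $\delta$ elements of $S^{+}$.
Hence $2(\delta-1)p<k_{\ast}<(L+1)p\leq2Lp$, and so $\delta\leq L$. Thus $F$
is defined, and (\ref{pfaff}) holds with both series ending at the index
$\delta$. From $jp\leq k\leq k_{\ast}-hp$ we get
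\[
a(k)\geq\min(j,\delta),\qquad b(k)\leq\delta-\min(h,\delta).
\]
The function $F$ is a Laurent polynomial in $A,B$. By definition its exponents
of $A$ are at least $-\min(j,\delta)$, and by (\ref{pfaff}) its exponents of
$B$ are at least $\delta-\min(h,\delta)$. So no negative exponent remains in
$A^{a(k)}B^{-b(k)}F$.
\end{proof}

\section{Cancellation of poles}

Throughout this section $\mu_{1},\ldots,\mu_{4}\in\mathbb{C}\setminus\mathbb{Q}$,
and functions of $(x,t)$ are regarded as meromorphic germs at $(\xi,\theta)$.
The lines $x+nt=m$ with $m,n\in\mathbb{Z}$ which pass through this point are
\[
Z_{i}=\{\alpha_{i}=0\},\qquad\alpha_{i}=x+n_{i}t-m_{i}\qquad(i\in\mathbb{Z}).
\]
Note that $\alpha_{i}=\alpha_{0}+i\eta$ with $\eta=p(t-\theta)$. The order of
a germ along $Z_{i}$ can be computed by fixing a generic $t\notin\mathbb{Q}$
near $\theta$ and varying $x$.

\begin{definition}
For $k\in\mathbb{Z}$ let
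\[
K_{k}(x;t)=\prod_{l=0}^{2k-1}\frac{\Gamma(-x-lt)}{\Gamma(x+(l+1)t)}\
\prod_{\nu=1}^{4}\prod_{l=0}^{k-1}
\frac{\Gamma(\frac12+\mu_{\nu}+\frac{x}{2}+(l+\frac12)t)}
{\Gamma(\frac12+\mu_{\nu}-\frac{x}{2}-(l+\frac12)t)}.
\]
\end{definition}

Reindexing the products shows that
\begin{equation}
K_{k+n}(x;t)=K_{k}(x;t)K_{n}(x+2kt;t),\qquad K_{-n}(x;t)=K_{n}(-x;t).
\label{cocycle}
\end{equation}
The gamma factors containing a $\mu_{\nu}$ are holomorphic and nonzero at
$(\xi,\theta)$. The others have their zeros and poles on the lines $Z_{i}$.
Along $Z_{i}$ the $l$-th factor of the first product has order
$\chi(m_{i}\leq0,\,n_{i}=l+1)-\chi(m_{i}\geq0,\,n_{i}=l)$. Summing over $l$ we
obtain
\begin{equation}
\begin{gathered}
\operatorname{ord}_{Z_{i}}K_{k}=D_{i}(0)-D_{i}(k),\\
D_{i}(k)=\chi(m_{i}\geq0,\ n_{i}<2k)+\chi(m_{i}\leq0,\ n_{i}>2k).
\end{gathered}
\label{ord}
\end{equation}
The next lemma is the form we need of the relation between residues and
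structure constants in \cite[(3.8)]{R1}.

\begin{lemma}
\label{Kres}Let $t$ be generic, $n\geq1$ and $y=m-nt+\alpha$. As
$\alpha\rightarrow0$,
\[
K_{n}(y;t)=-\frac{\rho_{m,n}}{\alpha}+O(1)\quad(m\geq1),\qquad\qquad
K_{n}(y;t)=-1+O(\alpha)\quad(m=0).
\]
\end{lemma}

\begin{proof}
The first product in $K_{n}$ equals
$\prod_{s=1-n}^{n}\Gamma(-m+st-\alpha)/\Gamma(m+st+\alpha)$. A factor with
$s\neq0$ tends to $\prod_{-m<r\leq m}(r-st)^{-1}$. The factor with $s=0$ is
asymptotic to $\prod_{-m<r\leq m}(r+\alpha)^{-1}$ if $m\geq1$, and it tends to
$-1$ if $m=0$. In the second product set $\alpha=0$, and pair the $l$-th
numerator with the $(n-1-l)$-th denominator. With $s=n-1-2l$ their quotient is
\[
\frac{\Gamma(\mu_{\nu}+\frac12(1+m-st))}{\Gamma(\mu_{\nu}+\frac12(1-m-st))}
=\prod_{r=1-m,3-m,\ldots,m-1}\Bigl(\mu_{\nu}+\frac{r-st}{2}\Bigr).\qedhere
\]
\end{proof}

Fix $N$, and for $k\in\Omega$ put
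\[
T_{k}=K_{k}(x;t)\,H_{N-\lambda_{k}}(x+2kt;t).
\]
The poles of $T_{k}$ lie on finitely many of the lines $Z_{i}$ and possibly on
the line $t=\theta$. Each $i$ defines an involution $k\mapsto n_{i}-k$ of
$\Omega$, and the poles along $Z_{i}$ cancel within its orbits.

\begin{lemma}
\label{pair}Suppose $k,k'\in\Omega$ and $k+k'=n_{i}$. Along $Z_{i}$ the germ
$\alpha_{i}^{-D_{i}(0)}T_{k}$ has at most a simple pole, and
$\alpha_{i}^{-D_{i}(0)}(T_{k}+T_{k'})$ has no pole.
\end{lemma}

\begin{proof}
Put $m=m_{i}$, $n=k'-k$, $N'=N-\lambda_{k}$ and $y=x+2kt=m-nt+\alpha_{i}$.
Then $\lambda_{k'}-\lambda_{k}=mn$, and by (\ref{cocycle})
\begin{equation}
T_{k}+T_{k'}=K_{k}(x;t)\bigl[H_{N'}(y;t)+K_{n}(y;t)H_{N'-mn}(y+2nt;t)\bigr].
\label{bracket}
\end{equation}
By (\ref{ord}) the order of $\alpha_{i}^{-D_{i}(0)}K_{k}$ is $-D_{i}(k)$. We
treat both summands, so we are free to interchange $k$ and $k'$.

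If $n=0$ then $D_{i}(k)=0$, and $y=m$ is not a pole of $H_{N'}$.

If $n\neq0$ and $m\neq0$, arrange that $mn>0$. Then $D_{i}(k)=0$. For $m,n>0$
both summands in the bracket have at most simple poles, and the residues cancel
by (\ref{res}) and Lemma \ref{Kres}. The case $m,n<0$ follows by changing the
signs of $y,m,n$, using (\ref{cocycle}) and the evenness of $H$.

If $n\neq0$ and $m=0$, arrange that $n>0$. Then $D_{i}(k)=1$. Both summands in
the bracket are regular, and on $Z_{i}$ their sum is
$H_{N'}(-nt;t)-H_{N'}(nt;t)=0$.
\end{proof}

We next construct weights which respect all of these involutions and vanish
outside $\K$. For $j\in\mathbb{Z}$ let
\[
\psi_{j}=\gamma_{j}\prod_{l=1}^{\ell}\frac{\alpha_{j-l}}{\alpha_{-l}}
\quad(\theta>0),\qquad\qquad
\psi_{j}=\gamma_{j}\prod_{l=0}^{L}\frac{\alpha_{l}}{\alpha_{j+l}}
\quad(\theta<0).
\]
Here $\gamma_{j}$ is given for all $j$ by the formulae in Definition
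\ref{defW}. Thus $\psi_{\lfloor k/p\rfloor}=0$ for $k\in\Omega\setminus\K$.
Also $\psi_{0}=1$, and $\psi_{j}$ restricts to $\gamma_{j}$ on $t=\theta$. We
will use the identity
\begin{equation}
j\alpha_{j-e}-j'\alpha_{j'-e}=(j-j')\,\alpha_{j+j'-e}
\qquad(j,j',e\in\mathbb{Z}), \label{quad}
\end{equation}
which follows from $\alpha_{i}=\alpha_{0}+i\eta$.

\begin{lemma}
\label{weights}The function $\alpha_{i}^{D_{i}(0)}\psi_{j}$ has no pole along
$Z_{i}$, and its restriction to $Z_{i}$ is unchanged when $j$ is replaced by
$i-j$.
\end{lemma}

\begin{proof}
Let $\theta>0$. By (\ref{sign}), $D_{i}(0)=\chi(-\ell\leq i\leq-1)$, which
gives the first assertion. With $\sigma_{j}=j\alpha_{j}$, equation
(\ref{quad}) shows that
\[
\psi_{j}=\prod_{l=1}^{\ell}\frac{\sigma_{j}-\sigma_{-l}}{l\,\alpha_{-l}}
\]
and that $\sigma_{j}=\sigma_{i-j}$ on $Z_{i}$. This gives the second.

Let $\theta<0$. Now $D_{i}(0)=1-\chi(0\leq i\leq L)$. Hence
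$\alpha_{i}^{D_{i}(0)}\prod_{l=0}^{L}\alpha_{l}=C\alpha_{i}$, where the
polynomial $C$ does not depend on $j$, and
\[
\alpha_{i}^{D_{i}(0)}\psi_{j}
=\frac{C\gamma_{j}\alpha_{i}}{\alpha_{j}\alpha_{j+1}\cdots\alpha_{j+L}}.
\]
This has no pole along $Z_{i}$, and it vanishes there unless
$0\leq i-j\leq L$. On $Z_{i}$ we have $\alpha_{l}=(l-i)\eta$. So in all cases
the restriction equals $C\gamma_{j}\gamma_{i-j}/(L!\,\eta^{L})$.
\end{proof}

The weights can be modified further. Let $e=\lceil n_{0}/p\rceil$, and for
$k\in\Omega$ put
\[
\tau_{k}=\lfloor k/p\rfloor\,\alpha_{\lfloor k/p\rfloor},\qquad
\tau_{k}'=\lceil k/p\rceil\,\alpha_{\lceil k/p\rceil-e}.
\]

\begin{proposition}
\label{cancel}Let $G$ be a holomorphic germ at the origin of $\mathbb{C}^{3}$.
Then the finite sum
\[
S_{G}=\sum_{k\in\K}\psi_{\lfloor k/p\rfloor}\,
G(\alpha_{0},\tau_{k},\tau_{k}')\,T_{k}
\]
has no pole along any $Z_{i}$.
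\end{proposition}

\begin{proof}
The sum is finite by Lemma \ref{level}, and it is unchanged if $k$ runs over
all of $\Omega$. Fix $i$ and write its terms as $\phi_{k}\widetilde{T}_{k}$,
where $\widetilde{T}_{k}=\alpha_{i}^{-D_{i}(0)}T_{k}$ and
$\phi_{k}=\alpha_{i}^{D_{i}(0)}\psi_{\lfloor k/p\rfloor}
G(\alpha_{0},\tau_{k},\tau_{k}')$. If $k,k'\in\Omega$ and $k+k'=n_{i}$ then
\[
\lfloor k/p\rfloor+\lfloor k'/p\rfloor=i,\qquad
\lceil k/p\rceil+\lceil k'/p\rceil=i+e.
\]
By (\ref{quad}) and Lemma \ref{weights}, $\phi_{k}$ and $\phi_{k'}$ are regular
along $Z_{i}$ and agree on it. By Lemma \ref{pair} the right side of
\[
\phi_{k}\widetilde{T}_{k}+\phi_{k'}\widetilde{T}_{k'}
=\phi_{k}(\widetilde{T}_{k}+\widetilde{T}_{k'})
+(\phi_{k'}-\phi_{k})\widetilde{T}_{k'}
\]
has no pole along $Z_{i}$. Summing over $k$ gives the same for $2S_{G}$.
\end{proof}

\section{Specialization of the parameter}

We first observe what happens when $\K(\xi)$ is empty. In that case $\theta<0$
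and $m_{0}\leq0$, so $\xi$ is not of the form $\pm(m-n\theta)$ with
$m,n\geq1$. Hence no pole of $H_{N}(\,\cdot\,;t)$ approaches $\xi$ as
$t\rightarrow\theta$.

\begin{proposition}
\label{finite}$H_{N}(x;t)$ has no pole along the line $t=\theta$.
\end{proposition}

\begin{proof}
The Laurent coefficients of $H_{N}$ at $t=\theta$ are polynomials in the
$\mu_{\nu}$, so we may assume that all $\mu_{\nu}\notin\mathbb{Q}$. Use
induction on $N$, and let $N\geq1$. For $t\notin\mathbb{Q}$ the function
$H_{N}(\,\cdot\,;t)$ is the sum of its principal parts. As
$t\rightarrow\theta$ its poles converge to finitely many points $\pm\xi$, with
$\xi\in p^{-1}\mathbb{N}_{0}$ and $\K(\xi)$ nonempty.

For such a $\xi$ take $G=1$ in Proposition \ref{cancel}, and write
$S_{1}=H_{N}+R$, where $R$ collects the terms with $k\neq0$. By Lemma
\ref{level} and the inductive hypothesis, the poles of $R$ lie on finitely
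many lines $Z_{i}$. Choose a small $r>0$. For $t\notin\mathbb{Q}$ close to
$\theta$ the function $S_{1}(\,\cdot\,;t)$ is holomorphic in $|y-\xi|\leq r$.
The sum of the principal parts of $H_{N}(\,\cdot\,;t)$ in this disc, evaluated
at a point $x$ outside it, is therefore
\[
\frac{1}{2\pi\sqrt{-1}}\oint_{|y-\xi|=r}\frac{H_{N}(y;t)}{x-y}\,dy
=-\frac{1}{2\pi\sqrt{-1}}\oint_{|y-\xi|=r}\frac{R(y;t)}{x-y}\,dy.
\]
Each $Z_{i}$ meets $t=\theta$ only at $(\xi,\theta)$, so the right side stays
bounded as $t\rightarrow\theta$. By evenness the same holds at $-\xi$. Thus
$H_{N}(x;t)$ stays bounded for every $x$ outside finitely many small discs,
which excludes a pole along $t=\theta$.
\end{proof}

From now on $H_{N}(x)=H_{N}(x;\theta)$. Fix $\xi$ with $\K=\K(\xi)$ nonempty.
Call a family $(f_{k}(\e))_{k\in\K}$ of germs at $\e=0$ \textit{tame} if there
is a holomorphic germ $G(\e,u,u')$ at the origin such that
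\[
f_{k}(\e)=G(\e,\lfloor k/p\rfloor\e,\lceil k/p\rceil\e)\qquad(k\in\K).
\]
A product of tame families is tame.

\begin{lemma}
\label{tame}If all $\mu_{\nu}\notin\mathbb{Q}$ then there is a tame family
$(f_{k})$ such that
$W_{\xi,k}(\e)=\gamma_{\lfloor k/p\rfloor}f_{k}(\e)K_{k}(\xi+\e;\theta)$.
\end{lemma}

\begin{proof}
By the definition of $g$,
\[
K_{k}(\xi+\e;\theta)=E_{k}(\e)\,V_{k}(\e)\prod_{\nu}U_{k}(\mu_{\nu},\e),
\]
where $E_{k}$ is obtained from $V_{k}\prod_{\nu}U_{k}$ by replacing each
$g(u,w)$ with $\Gamma(\bar{u}+w)$. Grouping the factors of $V_{k}$ in
consecutive pairs gives $E_{k}=\prod_{l=0}^{k-1}\omega_{l}$. Each
$\omega_{l}$ is holomorphic and nonzero at $\e=0$, and
$\omega_{l+p}=\omega_{l}$. Hence for $k\in\Omega$
\[
E_{k}=E_{p}^{\lfloor k/p\rfloor}\,
E_{n_{0}}^{\lceil k/p\rceil-\lfloor k/p\rfloor}.
\]
Modulo $1$ we have $-\xi-l\theta\equiv\xi+(l'+1)\theta$ when $l+l'=2n_{i}-1$,
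and $\frac12+z_{l}\equiv\frac12-z_{l'}$ when $l+l'=n_{i}-1$. So the factors of
$E_{n_{i}}(0)$ cancel in pairs, and $E_{n_{i}}(0)=1$. In particular
$E_{n_{0}}(0)=1$ and $E_{p}(0)=E_{n_{1}}(0)/E_{n_{0}}(0)=1$. Thus
$(E_{k}^{-1})$ is tame, with
\[
G=\exp\Bigl(-u\,\frac{\log E_{p}(\e)}{\e}
-(u'-u)\,\frac{\log E_{n_{0}}(\e)}{\e}\Bigr).
\]

It remains to show that $(M_{k}/U_{k})$ is tame for $\mu\notin\mathbb{Q}$. We
have $1-B_{v}/A_{v}=\pm\e/A_{v}$, and $A_{v}\neq0$ at $\e=0$. The
hypergeometric factor indexed by $v$ is the value at $u=j\e$ of
\[
\sum_{s}\frac{(d_{v})_{s}}{(\ell+1)_{s}\,s!}\,(\pm A_{v})^{-s}
\prod_{l=0}^{s-1}(l\e-u).
\]
For $\theta<0$ this sum is finite. For $\theta>0$ it converges near
$\e=u=0$, because the last product is at most $s!\max(|\e|,|u|)^{s}$ in
absolute value and $(d_{v})_{s}/(\ell+1)_{s}$ grows at most polynomially. In
the case $\ell=-1$ we have $\K=\{0,n_{0}\}$ and
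$f=M_{n_{0}}/U_{n_{0}}=1+O(\e)$, and we take $G=1+u'(f-1)/\e$.
\end{proof}

\begin{theorem}
\label{regular}Let $\theta$ be a nonzero rational number, let
$\mu_{1},\ldots,\mu_{4}\in\mathbb{C}$ and $\xi\in p^{-1}\mathbb{N}_{0}$. For
each $N$ the function
\[
H_{N}(\xi+\e)+\sum_{\substack{k\in\K(\xi)\\ 0<\lambda_{k}\leq N}}
W_{\xi,k}(\e)\,H_{N-\lambda_{k}}(\xi+2k\theta+\e)
\]
is holomorphic at $\e=0$.
\end{theorem}

\begin{proof}
Let $P=\prod_{mn\leq N}(x^{2}-(m-nt)^{2})$. By (\ref{zam}) and Proposition
\ref{finite}, $PH_{N}$ is a polynomial in $x$ whose coefficients are regular
at $t=\theta$. If $\K(\xi)$ is empty then $P\neq0$ at $(\xi,\theta)$, which
proves the claim in that case.

Let $\K(\xi)$ be nonempty, and assume first that all
$\mu_{\nu}\notin\mathbb{Q}$. Let $G$ represent the tame family of Lemma
\ref{tame}. By Propositions \ref{cancel} and \ref{finite} the meromorphic germ
$S_{G}$ has no polar curve through $(\xi,\theta)$, so it is holomorphic there.
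None of its terms has a pole along $t=\theta$, and we may restrict it to this
line term by term. With $x=\xi+\e$ every $\alpha_{i}$ becomes $\e$ and
$\psi_{j}$ becomes $\gamma_{j}$. By Lemmas \ref{level} and \ref{tame} the
restriction is the function in the statement.

By Proposition \ref{poly} the Laurent coefficients of this function at $\e=0$
are polynomials in $\mu_{1},\ldots,\mu_{4}$. Those of negative index vanish on
a dense set, hence identically.
\end{proof}

\begin{theorem}
The recursion (\ref{main}) holds for every nonzero rational $\theta$, all
$\mu_{1},\ldots,\mu_{4}\in\mathbb{C}$ and all $N\geq1$. Together with
$H_{0}=1$ it determines every $H_{N}(x)$.
\end{theorem}

\begin{proof}
With $P$ as above, $PH_{N}$ has smaller degree in $x$ than $P$. So $H_{N}(x)$
is the sum of its principal parts, and its poles lie in $p^{-1}\mathbb{Z}$.
The principal part at $\xi$ is $\Res_{\e=0}H_{N}(\xi+\e)/(x-\xi-\e)$. By
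evenness, the one at $-\xi$ is obtained from it by changing the sign of $x$.
Their sum is
\[
\Res_{\e=0}\frac{2(\xi+\e)\,H_{N}(\xi+\e)}{x^{2}-(\xi+\e)^{2}},
\]
and for $\xi=0$ this counts the same principal part twice. Now substitute
Theorem \ref{regular} and sum over $\xi$. By Lemma \ref{level} the result is a
finite sum which involves only $H_{0},\ldots,H_{N-1}$.
\end{proof}

\section{Conclusion}

To compute $H_{N}$ at $\theta=q/p$ one lists the pairs $(\xi,k)$ with
$k\in\K(\xi)$ and $0<k(\xi+k\theta)\leq N$. For each pair one expands
$-W_{\xi,k}(\e)H_{N-\lambda_{k}}(\xi+2k\theta+\e)$ at $\e=0$ and keeps the
negative powers. Their sum over $k$ is the principal part of $H_{N}$ at $\xi$.
All operations take place in $\mathbb{Q}[\mu_{1},\ldots,\mu_{4}]$, and
numerical values of the $\mu_{\nu}$ may be substituted from the start. The
choice $\mu_{\nu}=\frac14(x_{1}\pm1\pm\theta)$ gives the recursion on the
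torus.

For example let $c=1$, that is, $\theta=1$. Then $\xi\in\mathbb{N}_{0}$,
$\ell=\xi$ and $\lambda_{k}=k(\xi+k)$, and the sum runs over $k\geq1$ and
$k\leq-\xi-1$. With
$f(y)=y^{-4}(y+1)^{-2}\prod_{\nu}(\mu_{\nu}^{2}-y^{2}/4)$ we find
\[
W_{1,1}=-\frac{2f(1+\e)}{\e^{2}},\qquad W_{1,-2}=-\frac{f(1-\e)}{\e^{2}}.
\]
So the principal part of $H_{2}$ at $x=1$ is
$3f(1)(x-1)^{-2}+f'(1)(x-1)^{-1}$. This agrees with the limit of the sum of
the two divergent terms $(m,n)=(2,1),(1,2)$ in (\ref{zam}). The hypergeometric
factors first appear at $\xi=2$. There $U_{-3}$ has the denominator
$\mu-\frac{\e}{2}$, whereas
\[
M_{1}=\Bigl(\mu-\frac{\e}{6}\Bigr)
\Bigl(\mu^{2}-\bigl(1+\tfrac{\e}{2}\bigr)^{2}\Bigr),\qquad
M_{-3}=\Bigl(\mu+\frac{\e}{2}\Bigr)
\Bigl(\mu^{2}-\bigl(1-\tfrac{\e}{2}\bigr)^{2}\Bigr).
\]

The proof never uses that there are four parameters $\mu_{\nu}$, so the
theorems hold for any number of them. The recursion produces $H_{N}$ as a
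rational function of the internal momentum. We have not considered the separate
question, discussed in \cite{JSF,R1}, of which simultaneous limits of the
internal dimension, the external dimensions and $c$ give the blocks of the
irreducible modules of a minimal model. It would also be interesting to find
weights like $\psi_{j}$ for the recursions of superconformal and $W$-algebra
blocks.

\end{document}
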